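\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{\textbf{Uniqueness of similarity profiles for free convection and compressible boundary layers.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the similarity equations of a laminar boundary layer with heat transfer,
\begin{align}
f'''+f\,f''+\beta\,(\gamma^2-f'^2)+\theta&=0\,,\label{Ec::f}\\
\theta''+\sigma\,(f\,\theta'-\kappa\,f'\,\theta)&=0\,,\qquad t\in I\equiv[0,\infty)\,,\label{Ec::th}
\end{align}
subject to
\begin{equation}\label{Ec::bc}
f(0)=a\,,\quad f'(0)=0\,,\quad \theta(0)=\lambda\,,\quad f'(\infty)=\gamma\,,\quad\theta(\infty)=0\,.
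\end{equation}
Throughout, $\beta\geq0$, $\gamma\geq0$, and $\sigma>0$ is an arbitrary Prandtl number. A solution is called forward if $f'>0$ on $(0,\infty)$.

For an isothermal wall ($\kappa=0$) we prove that there is at most one forward solution, whatever the values of $a$ and $\lambda$. For free convection on an impermeable wall ($\gamma=a=0<\lambda$) and every $\kappa\geq-1$, we prove that there is exactly one forward solution with $f$ bounded. This settles the uniqueness of forward solutions, at all Prandtl numbers, for Pohlhausen's heated vertical plate, for the power law problems of Sparrow and Gregg, and for Stewartson's compressible layer in a favourable pressure gradient.
\end{abstract}

\section{Introduction}

In this paper we show that the classical similarity problems contained in \eqref{Ec::f}--\eqref{Ec::bc} have a single forward solution. The oldest of them describes the free convection along a heated vertical plate,
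\begin{equation}\label{Ec::Poh}
\begin{gathered}
\zeta'''+3\,\zeta\,\zeta''-2\,\zeta'^2+T=0\,,\qquad T''+3\,\sigma\,\zeta\,T'=0\,,\\
\zeta(0)=\zeta'(0)=0\,,\quad T(0)=1\,,\quad\zeta'(\infty)=T(\infty)=0\,.
\end{gathered}
\end{equation}
The derivative of the first unknown is the velocity along the wall, so forward solutions are those in which the fluid moves downstream everywhere.

Problem \eqref{Ec::Poh} was formulated by Pohlhausen in 1930, in \cite{SB}. In \cite{Os} it was integrated numerically for several Prandtl numbers, and in \cite{SG1,SG2} the computations were extended to a uniform heat flux and to power law wall temperatures. The case $\gamma=1$, $\kappa=0$ of \eqref{Ec::f}--\eqref{Ec::bc} describes compressible layers; it was derived in \cite{St} and tabulated in \cite{CR}.

When $\lambda=\kappa=0$ the system reduces to the Falkner--Skan equation, whose forward solution is known to be unique, see \cite{Cop} and \cite[Chapter XIV]{Har}. Free convection in a porous medium also leads to a single third order equation, for which uniqueness results can be found in \cite{Br,BH,Ts}.

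For the coupled equations, existence theorems were obtained in \cite{HW,MS,Has1}. Much less is known about uniqueness. In \cite{XW} it is proved for the enthalpy equation when the velocity and the density are prescribed. That paper also cites two older works on uniqueness of compressible similarity solutions, one by Hastings \cite{Has2} and one by Bashkin. We have not been able to consult them, and we claim no priority for any compressible case which they contain. We know of no uniqueness theorem for \eqref{Ec::Poh} or its power law versions, nor of one which covers heated compressible layers at arbitrary Prandtl number.

The difficulty with a heated wall is that the coupling is a negative feedback: heat accelerates the fluid, and a faster flow cools the layer. The comparison arguments used for the Falkner--Skan equation are then not available, and the velocity need not be monotone.

For $\kappa=0$ we count zeros instead. We prove that the difference of two solutions must oscillate forever, and then that it cannot oscillate near infinity. The rotation of signs in the first part is of the kind found in monotone cyclic feedback systems \cite{MPS}, although we use no result of that theory. For free convection with $\kappa\neq0$ we take $f$ as the independent variable, as in the von Mises transformation, and observe that the equations become order preserving when integrated from the outer edge towards the wall. The result is Theorem \ref{T::main}. Short existence proofs are included so that its statement does not depend on the parameter ranges treated in the earlier papers.

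\section{Preliminaries}

We collect here the standard tools that will be needed. The first one is a form of the maximum principle \cite[Chapter 1]{PW}.

\begin{lemma}\label{L::max}
Let $R<d\leq\infty$, let $p$ and $q\geq0$ be continuous on $[R,d)$, and put $Ly=y''+p\,y'-q\,y$. Let $y\in C^2([R,d))$ satisfy $y(t)\to0$ as $t\to d$.
\begin{itemize}
\item If $Ly\leq0$ and $y(R)\geq0$, then $y\geq0$.
\item If $p\geq2\mu>0$ and $|Ly|\leq Ce^{-\mu t}$, then $|y(t)|\leq\max\{C\mu^{-2},\,e^{\mu R}|y(R)|\}\,e^{-\mu t}$.
\end{itemize}
\end{lemma}

The second assertion follows from the first, because $L\,e^{-\mu t}\leq-\mu^2e^{-\mu t}$.

A linear system $y'=A(t)\,y+b(t)$ with continuous coefficients is called cooperative if the off-diagonal entries of $A$ are nonnegative. The next lemma is the linear case of the M\"uller--Kamke comparison theorem \cite[Chapter 3]{Sm}.

\begin{lemma}\label{L::coop}
Let $y$ solve a cooperative system on $[c,d]$, with $b\geq0$ and $y(c)\geq0$ componentwise. Then $y\geq0$ on $[c,d]$. If moreover $b_j+\sum_{i\neq j}A_{ji}\,y_i>0$ on $(c,d)$, then $y_j>0$ on $(c,d]$.
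\end{lemma}

We shall apply the stable manifold theorem at a nonhyperbolic equilibrium, see \cite[Chapter IX]{Har} and \cite{Ke}.

\begin{theorem}\label{T::sm}
Let $P$ be an equilibrium of a smooth autonomous system, and let $E$ be the spectral subspace of the linearization at $P$ which corresponds to the eigenvalues with negative real part. There are a neighborhood $N$ of $P$, constants $C,\mu>0$ and a $C^1$ manifold $W$ through $P$, with tangent space $E$ at $P$, such that:
\begin{itemize}
\item A solution $\xi$ which starts on $W$ close enough to $P$ stays on $W$, and $|\xi(t)-P|\leq C\,|\xi(0)-P|\,e^{-\mu t}$ for $t\geq0$.
\item A solution which stays in $N$ for $t\geq0$ and tends exponentially to $P$ lies on $W$ for $t\geq0$.
\end{itemize}
\end{theorem}

The last result is \cite[Chapter XIV, Theorem 6.1]{Har} after a change of scale. It is used only for existence.

\begin{theorem}\label{T::FS}
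Let $\beta>0$, $\gamma_0>0$ and $a\in\R$. The problem
\[\phi'''+\phi\,\phi''+\beta\,(\gamma_0^2-\phi'^2)=0\,,\quad\phi(0)=a\,,\quad\phi'(0)=0\,,\quad\phi'(\infty)=\gamma_0\]
has a solution with $\phi''>0$ on $I$.
\end{theorem}

\section{Behavior at infinity and change of variable.}\label{Sc::var}

Given a solution of \eqref{Ec::f}--\eqref{Ec::th}, we write
\[u=f'\,,\quad F(t)=\int_0^tf\,,\quad h=\beta\,\gamma^2+\theta\,,\quad M=f''+f\,f'\,,\quad H=-\theta'-\sigma f\,\theta\,.\]
The equations are equivalent to the system
\begin{equation}\label{Ec::sys}
\begin{gathered}
f'=u\,,\qquad u'=M-f\,u\,,\qquad M'=(1+\beta)\,u^2-h\,,\\
\theta'=-H-\sigma f\,\theta\,,\qquad H'=-\sigma\,(1+\kappa)\,u\,\theta\,.
\end{gathered}
\end{equation}
In particular, all solutions are real analytic.

If $\kappa=0$, then $\theta'=\theta'(0)\,e^{-\sigma F}$. So a solution of \eqref{Ec::f}--\eqref{Ec::bc} has $\theta\equiv0$ when $\lambda=0$, and otherwise
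\begin{equation}\label{Ec::theta}
\theta(t)=\lambda\,\int_t^\infty e^{-\sigma F}\Big/\int_0^\infty e^{-\sigma F}\,.
\end{equation}
In the second case the integrals converge, and therefore $f$ is positive somewhere.

\begin{lemma}\label{L::sign}
Let $\kappa\geq-1$. Consider a solution of \eqref{Ec::sys} on $[t_0,\infty)$ with $u\geq0$, $f$ bounded and $\theta(\infty)=0$. Then $H(\infty)=0$ and $\theta H\geq0$, and either $\theta\equiv0$ or $\theta$ has no zero.
\end{lemma}
\begin{proof}
Since $u$ is integrable, $H$ has a finite limit. Then $\theta'\to-H(\infty)$, so this limit is $0$. The pair $(-\theta,H)$ solves a homogeneous cooperative system. If $H\neq0$ and $\theta H\leq0$ at some point, Lemma \ref{L::coop}, applied to one of $\pm(-\theta,H)$, shows that $|H|$ is nondecreasing from that point on. This is impossible. Finally, if $\theta=H=0$ at some point, then $\theta\equiv0$.
\end{proof}

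\begin{lemma}\label{L::dec}
Let $(f,\theta)$ solve \eqref{Ec::f}--\eqref{Ec::th}, with $f'>0$ on $(0,\infty)$, $f'(\infty)=\gamma$, $\theta(\infty)=0$ and $f$ positive somewhere. Suppose that $\kappa\geq0$, or that $\kappa\geq-1$ and $f$ is bounded. Then $\theta$, $\theta'$, $f'-\gamma$ and $f''$ are $O(e^{-\mu t})$ for every small $\mu>0$.
\end{lemma}
\begin{proof}
Choose $R$ and $\mu>0$ such that $\min\{1,\sigma\}\,f\geq2\mu$ on $[R,\infty)$. If $\kappa\geq0$, the estimate for $\theta$ follows from \eqref{Ec::th} and Lemma \ref{L::max}. In the other case it follows from Lemma \ref{L::sign}, which gives $(\theta^2)'\leq-2\sigma f\,\theta^2$.

The function $y=u-\gamma$ satisfies
\begin{equation}\label{Ec::y}
y''+f\,y'-\beta\,(u+\gamma)\,y=-\theta\,,
\end{equation}
so Lemma \ref{L::max} applies to it as well. Each of $f''$ and $\theta'$ now solves an equation $w'+p\,w=O(e^{-\mu t})$ with $p\geq2\mu$, and hence is $O(e^{-\mu t})$.
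\end{proof}

Let $(f_1,\theta_1)$ and $(f_2,\theta_2)$ be two solutions of \eqref{Ec::f}--\eqref{Ec::th}, with the same $\beta,\gamma,\sigma,\kappa$, such that $f_i(0)=a$ and $u_i>0$ on $(0,\infty)$. For $\psi$ in the common range of $f_1$ and $f_2$ we put
\[t_i=t_i(\psi)=f_i^{-1}(\psi)\,,\qquad U_i=u_i(t_i)\,,\]
and we introduce the differences
\begin{align*}
z&=\tfrac12\,(U_1^2-U_2^2)\,,&m&=M_1(t_1)-M_2(t_2)\,,\\
\vartheta&=\theta_2(t_2)-\theta_1(t_1)\,,&r&=H_2(t_2)-H_1(t_1)\,.
\end{align*}
These functions are continuous up to $\psi=a$. For $\psi>a$ we have $U_1-U_2=\nu z$, where $\nu=2/(U_1+U_2)>0$. Denoting $d/d\psi$ by a dot and using $\dot t_i=1/U_i$, we obtain from \eqref{Ec::sys}
\begin{align}
\dot z&=m-\psi\,\nu z\,,\label{Ec::z}\\
\dot m&=\Big(1+\beta+\frac{h_2(t_2)}{U_1U_2}\Big)\,\nu z+\frac{\vartheta}{U_1}\,,\label{Ec::m}\\
-\dot\vartheta&=\frac{H_2(t_2)+\sigma\psi\,\theta_2(t_2)}{U_1U_2}\,\nu z+\frac{\sigma\psi\,\vartheta+r}{U_1}\,,\label{Ec::vt}\\
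-\dot r&=\sigma\,(1+\kappa)\,\vartheta\,.\label{Ec::r}
\end{align}

\section{Zeros of the difference of two solutions for $\kappa=0$.}\label{Sc::zeros}

In this section $\kappa=0$, and $(f_i,\theta_i)$, $i=1,2$, are forward solutions of \eqref{Ec::f}--\eqref{Ec::bc} with the same $a,\beta,\gamma,\sigma$. Their wall temperatures $\lambda_1>0$ and $\lambda_2>0$ may be different. By \eqref{Ec::theta}, $\theta_i>0>\theta_i'$, and Lemma \ref{L::dec} applies.

Besides the differences at equal values of $f$, we need the differences at equal values of $t$,
\[g=f_1-f_2\,,\qquad k=\theta_2-\theta_1\,.\]
They satisfy
\begin{align}
g'''+f_1\,g''-\beta\,(u_1+u_2)\,g'&=k-f_2''\,g\,,\label{Ec::g}\\
k''+\sigma f_2\,k'&=\sigma\,\theta_1'\,g\,.\label{Ec::k}
\end{align}
Exchanging the two solutions changes the signs of $g$, $k$, $z$ and $m$.

\begin{definition}
Let $s\in I$ be a zero of $g$ and let $\psi_s=f_1(s)=f_2(s)$. We say that $s$ is a positive crossing if $k(s)\geq0$, $m(\psi_s)\geq0$ and $z>0$ on $(\psi_s,\psi_s+\varepsilon)$ for some $\varepsilon>0$. We say that $s$ is a negative crossing if it becomes a positive one when the two solutions are exchanged.
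\end{definition}

The following lemma shows that every crossing is followed by one of the opposite kind.

\begin{lemma}\label{L::cross}
If $s$ is a positive crossing, then $g$ has a first zero $b\in(s,\infty)$, and
\[k(b)<0\,,\qquad m(\psi_b)<0\,,\qquad z(\psi_b)<0\,.\]
In particular, $b$ is a negative crossing.
\end{lemma}
\begin{proof}
Since $t_1(\psi_s)=t_2(\psi_s)=s$, we have
\begin{equation}\label{Ec::t}
t_2(\psi)-t_1(\psi)=\int_{\psi_s}^\psi\Big(\frac1{U_2}-\frac1{U_1}\Big)\,.
\end{equation}
Thus $t_1<t_2$ just to the right of $\psi_s$, which means that $g>0$ just to the right of $s$. Let $(s,b)$, $b\leq\infty$, be the maximal interval on which $g>0$. If $b=\infty$, put $\psi_b=f_2(\infty)\leq\infty$. For $\psi\in(\psi_s,\psi_b)$ we have $s<t_1<t_2<b$, and integration of the equation for $M$ in \eqref{Ec::sys} gives
\begin{equation}\label{Ec::mom}
m(\psi)=m(\psi_s)+(1+\beta)\int_{\psi_s}^\psi(U_1-U_2)+\int_s^{t_1(\psi)}k+\int_{t_1(\psi)}^{t_2(\psi)}h_2\,.
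\end{equation}

By \eqref{Ec::k}, the function $e^{\sigma F_2}k'$ is strictly decreasing on $[s,b)$. Since $k(s)\geq0$, we deduce:
\begin{itemize}
\item[(A)] If $k(c)<0$ for some $c\in(s,b)$, then $k$ is negative and decreasing on $[c,b)$.
\end{itemize}
We also claim:
\begin{itemize}
\item[(B)] If $z$ vanishes in $(\psi_s,\psi_b)$ and $\psi^*$ is its first zero there, then $m(\psi^*)\leq0$ and $k(t_1(\psi^*))<0$.
\end{itemize}
Indeed, $m(\psi^*)=\dot z(\psi^*)\leq0$ by \eqref{Ec::z}. If $k(t_1(\psi^*))\geq0$, then $k\geq0$ on $[s,t_1(\psi^*)]$ by (A). As $h_2>0$, identity \eqref{Ec::mom} would give $m(\psi^*)>0$. This proves (B).

\medskip
Suppose that $b=\infty$. Since $k(\infty)=0$, (A) shows that $k\geq0$ on $[s,\infty)$. By (B), $U_1>U_2$ on $(\psi_s,\psi_b)$.

If $\gamma>0$, then $\psi_b=\infty$, and \eqref{Ec::mom} gives $\liminf_{\psi\to\infty}m(\psi)>0$. But $\psi=f_i(t_i)=O(t_i)$, so Lemma \ref{L::dec} yields
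\[m(\psi)=f_1''(t_1)-f_2''(t_2)+\psi\,(U_1-\gamma)-\psi\,(U_2-\gamma)\longrightarrow0\,,\]
a contradiction.

If $\gamma=0$, Lemma \ref{L::dec} shows that $f_i$ is bounded and $M_i(\infty)=0$. Integrating the equation for $M$ over $[s,\infty)$, we get
\[0=m(\psi_s)+(1+\beta)\Big(\int_{\psi_s}^{f_1(\infty)}U_1-\int_{\psi_s}^{f_2(\infty)}U_2\Big)+\int_s^\infty k\,.\]
The right-hand side is positive because $f_1(\infty)\geq f_2(\infty)$, and we have a contradiction again.

\medskip
Hence $b<\infty$ and $t_1(\psi_b)=t_2(\psi_b)=b$. By \eqref{Ec::t}, $z$ has a first zero $\psi^*\in(\psi_s,\psi_b)$. By (A) and (B), $k<0$ on $[t_1(\psi^*),b]$. Since $\theta_2$ decreases and $t_1\leq t_2$,
\[\vartheta(\psi)=\theta_2(t_2)-\theta_1(t_1)\leq k(t_1)<0\,,\qquad\psi\in[\psi^*,\psi_b]\,.\]
On this interval, \eqref{Ec::z}--\eqref{Ec::m} is a cooperative system for $(-z,-m)$, with forcing term $(0,-\vartheta/U_1)$ and nonnegative data at $\psi^*$. Lemma \ref{L::coop} gives first $m<0$ and then $z<0$ on $(\psi^*,\psi_b]$.
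\end{proof}

Near infinity the coupling is too weak to sustain this oscillation.

\begin{lemma}\label{L::nonosc}
If both $g$ and $k$ have arbitrarily large zeros, then $g\equiv0$.
\end{lemma}
\begin{proof}
By Rolle's theorem, $g'$ and $k'$ also have arbitrarily large zeros. Fix $\mu>0$ so small that $g'=O(e^{-\mu t})$ and $f_1\geq2\mu$ for large $t$. Then $g$ has a limit at infinity, which must be $0$, and so $g=O(e^{-\mu t})$.

The function $G=\log(\theta_2'/\theta_1')$ satisfies $G'=\sigma g$, so it has a limit too. It vanishes at the zeros of $k'$, and therefore $G(\infty)=0$.

Let $R$ be a zero of $g'$ so large that, on $[R,\infty)$,
\[f_1\geq2\mu\,,\qquad|G|\leq1\,,\qquad\frac{2\sigma\,\theta_1}{\mu^2}+\frac{|f_2''|}{\mu}\leq\frac{\mu^2}2\,,\]
and put $A=\sup_{t\geq R}e^{\mu t}|g'(t)|<\infty$. For $t\geq R$, integration from infinity gives
\[|g(t)|\leq\frac A\mu\,e^{-\mu t}\,,\qquad|G(t)|\leq\frac{\sigma A}{\mu^2}\,e^{-\mu t}\,.\]
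Since $|k'|=|\theta_1'|\,|e^G-1|\leq2\,|\theta_1'|\,|G|$, we also have $|k(t)|\leq2\sigma A\,\mu^{-2}\,\theta_1(t)\,e^{-\mu t}$. So the right-hand side of \eqref{Ec::g} is at most $\frac12\mu^2A\,e^{-\mu t}$ in absolute value. Lemma \ref{L::max}, applied to $y=g'$, gives $A\leq A/2$. Thus $g=0$ on $[R,\infty)$ and, by analyticity, on $I$.
\end{proof}

\begin{lemma}\label{L::hot}
If $0<\lambda_1\leq\lambda_2$ and $f_1''(0)\geq f_2''(0)$, then the two solutions coincide.
\end{lemma}
\begin{proof}
First, $f_i''(0)>0$. Indeed, $f_i''(0)\geq0$ because the solution is forward, and equality would give $f_i'''(0)=-h_i(0)<0$, making $f_i'$ negative near $0$.

Suppose that the solutions differ. We have $g(0)=g'(0)=0$, $m(a)=g''(0)\geq0$ and $k(0)\geq0$. If $g''(0)=k(0)=0$, then $k'(0)\neq0$ by uniqueness for the initial value problem, and we may exchange the solutions so that $k'(0)>0$. In every case, \eqref{Ec::g} shows that
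\[g(t)=c\,t^j+O(t^{j+1})\,,\qquad c>0\,,\quad j\in\{2,3,4\}\,.\]

Let us check that $z>0$ just to the right of $a$. As $\psi\to a^+$,
\[\psi-a\sim\tfrac12f_i''(0)\,t_i^2\,,\qquad U_i^2\sim2f_i''(0)\,(\psi-a)\,.\]
This settles the case $j=2$. If $j\geq3$, let $\alpha=f_1''(0)=f_2''(0)$. Then $t_1\sim t_2$ and
\[g(t_2)=f_1(t_2)-f_1(t_1)\sim\alpha\,t_2\,(t_2-t_1)\,.\]
Consequently $u_1(t_2)-u_1(t_1)\sim\alpha\,(t_2-t_1)\sim c\,t_2^{j-1}$, and
\[U_1-U_2=g'(t_2)-\big(u_1(t_2)-u_1(t_1)\big)\sim(j-1)\,c\,t_2^{j-1}>0\,.\]

So $0$ is a positive crossing. We apply Lemma \ref{L::cross} repeatedly, exchanging the solutions each time; that lemma assumes no order between $\lambda_1$ and $\lambda_2$. We obtain zeros $0<s_1<s_2<\cdots$ of $g$ with $(-1)^nk(s_n)>0$. Since $g$ is analytic and not identically zero, $s_n\to\infty$. This contradicts Lemma \ref{L::nonosc}.
\end{proof}

\section{Ordering of the bounded solutions for $\gamma=0$.}\label{Sc::free}

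In this section $\gamma=0$ and $\kappa\geq-1$. Equations \eqref{Ec::f}--\eqref{Ec::th} are then invariant under the change of scale
\begin{equation}\label{Ec::scale}
\big(f(t),\theta(t)\big)\longmapsto\big(c\,f(c\,t),\,c^4\,\theta(c\,t)\big)\,,\qquad c>0\,.
\end{equation}
We use it to fix $f(\infty)$ instead of $\theta(0)$.

\begin{definition}
A normalized profile is a solution of \eqref{Ec::f}--\eqref{Ec::th} on $I$ such that $f'>0$ on $(0,\infty)$ and
\[f(0)=0\,,\quad\theta(0)>0\,,\quad f(\infty)=1\,,\quad f'(\infty)=\theta(\infty)=0\,.\]
\end{definition}

The value of $f'(0)$ is left free. By Lemmas \ref{L::sign} and \ref{L::dec}, a normalized profile has $\theta>0$ and $H\geq0$, and $(f,u,M,\theta,H)$ tends exponentially to the equilibrium $P=(1,0,0,0,0)$ of \eqref{Ec::sys}.

With $x=1-f$, the linearization at $P$ is
\[x'=-u\,,\quad u'=M-u\,,\quad M'=-\theta\,,\quad\theta'=-H-\sigma\,\theta\,,\quad H'=0\,.\]
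Its eigenvalues are $0,0,0,-1,-\sigma$. For every $\sigma>0$, including $\sigma=1$, its stable subspace is the plane
\begin{equation}\label{Ec::E}
u=x-\theta/\sigma^2\,,\qquad M=\theta/\sigma\,,\qquad H=0\,.
\end{equation}
So, near $P$, the manifold $W$ of Theorem \ref{T::sm} is a $C^1$ graph
\[u=\hat u(x,\theta)\,,\qquad M=\hat M(x,\theta)\,,\qquad H=\hat H(x,\theta)\]
over a small square centered at the origin, on which
\begin{equation}\label{Ec::graph}
\partial_\theta\hat u<0<\partial_\theta\hat M\,.
\end{equation}

\begin{lemma}\label{L::order}
Two different normalized profiles can be numbered so that
\[f_1'(0)>f_2'(0)\qquad\text{and}\qquad f_1''(0)<f_2''(0)\,.\]
\end{lemma}
\begin{proof}
We use the notation of Section \ref{Sc::var}. There is $\psi_0\in(0,1)$ such that, for $\psi\in[\psi_0,1)$, the points of the two orbits at which $f=\psi$ lie on the graph above. They have the same coordinate $x=1-\psi$.

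If $\vartheta(\psi)=0$ for one such $\psi$, these points coincide. One profile is then a translate of the other, and the translation is zero because each $f_i$ vanishes on $I$ only at $t=0$. So $\vartheta$ has no zero on $[\psi_0,1)$, and we number the profiles so that $\vartheta>0$ there. By \eqref{Ec::graph}, \eqref{Ec::r} and $H_i(\infty)=0$,
\[z(\psi_0)>0\,,\qquad m(\psi_0)<0\,,\qquad r(\psi_0)=\sigma\,(1+\kappa)\int_{\psi_0}^1\vartheta\geq0\,.\]

Since $h_2=\theta_2>0$ and $H_2\geq0$, equations \eqref{Ec::z}--\eqref{Ec::r} form a cooperative system for $(z,-m,\vartheta,r)$ with respect to the variable $-\psi$. By Lemma \ref{L::coop}, these four functions are nonnegative on $(0,\psi_0]$. Then \eqref{Ec::z} and \eqref{Ec::m} give $\dot z\leq0\leq\dot m$ on this interval. Therefore
\[\tfrac12\big(f_1'(0)^2-f_2'(0)^2\big)=z(0)\geq z(\psi_0)>0\,,\qquad f_1''(0)-f_2''(0)=m(0)\leq m(\psi_0)<0\,.\]
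As $f_i'(0)\geq0$, the result follows.
\end{proof}

\begin{lemma}\label{L::shoot}
There is a normalized profile with $f'(0)=0$, and there is one with $f''(0)=0$.
\end{lemma}
\begin{proof}
We begin with two properties of the flow on $W$ near $P$.

The subspace $\theta=H=0$ is invariant under \eqref{Ec::sys}. The restricted system has a one-dimensional stable manifold at $P$, which is a graph over $x$ and is contained in $W$. Hence $\hat H(x,0)=0$ for small $x$, and along an orbit on $W$ either $\theta\equiv0$ or $\theta$ does not vanish.

At a point of $W$ close to $P$ with $u=0$ and $\theta>0$, the tangency to \eqref{Ec::E} gives $x=O(\theta)$, and then $u'=M=\theta/\sigma+o(\theta)>0$.

Fix a small $x_0>0$. Since $\hat u(x_0,0)>0>\hat u(x_0,2\sigma^2x_0)$, there is $p_1\in(0,2\sigma^2x_0)$ with $\hat u(x_0,p_1)=0$, and $\hat u(x_0,p)>0$ for $0\leq p<p_1$. For $p\in[0,p_1]$, consider the solution which at $t=0$ passes through the point of $W$ over $(x_0,p)$. It tends to $P$, and $f>0$ and $u>0$ for $t>0$. For $p>0$ the sign of $u$ follows from the two properties above. For $p=0$ it follows from $x'=-\hat u(x,0)=-x+o(x)$.

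We continue this solution backwards until the first time $\tau(p)\leq0$ at which $f\,u=0$; thus $\tau(p_1)=0$. Let us prove that such a time exists for $p<p_1$.

As long as $f>0$ and $u>0$, we have $f<1$ and $\int u\leq1$. We may regard \eqref{Ec::sys} as a linear system for $(u,M,\theta,H)$ whose coefficients are bounded by a multiple of $1+u$. By Gronwall's inequality, the solution cannot blow up in finite time in this region.

If $p=0$, then $\theta\equiv0$ and $M=-(1+\beta)\int_t^\infty u^2<0$, so $u'<0$. Hence $\tau(0)$ exists, and
\begin{equation}\label{Ec::p0}
f=0\,,\quad u>0\,,\quad u'<0\qquad\text{at }\tau(0)\,.
\end{equation}

If $0<p<p_1$, Lemma \ref{L::sign} gives $\theta>0$ and $H\geq0$, so $\theta\geq p$ for $t\leq0$. Using $-f\omega\leq(1+\omega^2)/2$ and $p/u+u/p\geq2$, we see that $\omega=u'/u$ satisfies
\[\omega'=-\omega^2-f\,\omega+\beta\,u-\frac\theta u\leq-\frac{1+\omega^2}2+\Big(\beta+\frac1p\Big)\,u\,.\]
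Thus $(\arctan\omega)'\leq-\frac12+(\beta+1/p)\,u$. Integration over $[t,0]$ gives $|t|\leq2\,(\pi+\beta+1/p)$, so $\tau(p)$ exists.

Suppose that $u=0$ at $\tau(p)$. Then $p>0$, and $\theta>0$ at that point by Lemma \ref{L::sign}. Moreover $u'>0$ there, because $u$ is positive to the right and $u'=0$ would give $u''=-\theta<0$. If instead $u>0$ at $\tau(p)$, then $f$ has a simple zero there. So one of $f$ and $u$ always changes sign at $\tau(p)$, while both are positive afterwards. It follows that $\tau$ is continuous on $[0,p_1]$.

The value of $u-f$ at $\tau(p)$ is positive for $p=0$ and negative for $p=p_1$. Where it vanishes we have $f=u=0$. The value of $u'$ at $\tau(p)$ is negative for $p=0$, by \eqref{Ec::p0}, and positive for $p=p_1$. Where it vanishes we have $u\neq0$, and so $f=0$. In both cases $p>0$, and translating $\tau(p)$ to the origin gives the required profile.
\end{proof}

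\section{Main result}

We can now state and prove the uniqueness theorem.

\begin{theorem}\label{T::main}
Let $\beta\geq0$, $\gamma\geq0$ and $\sigma>0$.
\begin{itemize}
\item[\rm(i)] Let $\kappa=0$. For all $a,\lambda\in\R$, problem \eqref{Ec::f}--\eqref{Ec::bc} has at most one forward solution. It has exactly one if $\beta>0$, $\gamma>0$ and $\lambda>-\beta\gamma^2$.
\item[\rm(ii)] Let $\gamma=a=0$, $\lambda>0$ and $\kappa\geq-1$. Then problem \eqref{Ec::f}--\eqref{Ec::bc} has exactly one forward solution with $f$ bounded. If $\kappa\geq0$, it has no other forward solution.
\end{itemize}
\end{theorem}
\begin{proof}
The first three steps prove (i), and the last one proves (ii).

\begin{itemize}\item[Step 1.] Uniqueness for $\kappa=0$ and $\lambda>0$.\end{itemize}

Number two forward solutions so that $f_1''(0)\geq f_2''(0)$, and apply Lemma \ref{L::hot}.

\begin{itemize}\item[Step 2.] Uniqueness for $\kappa=0$ and $\lambda\leq0$.\end{itemize}

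We show first that a forward solution has $u'\geq0$. The function $h$ is now nondecreasing, and
\[(e^Fu')'=e^F(\beta\,u^2-h)\,,\qquad\lim_{t\to\infty}(\beta\,u^2-h)=0\,.\]
Suppose that $(c,d)$ is a maximal open interval on which $u'<0$. Since $u'(0)\geq0$, we have $u'(c)=0$ and $u''(c)\leq0$. So $\beta u^2-h$ is nonpositive at $c$ and nonincreasing on $(c,d)$. Then $e^Fu'$ is nonincreasing there, which forces $d=\infty$. The limit above now gives $\beta u^2-h\equiv0$ on $(c,\infty)$, and hence $u'\equiv0$ there, a contradiction.

Thus $f''\geq0$ and $0<u\leq\gamma$ on $(0,\infty)$. In particular $\gamma>0$, and $f(t)-\gamma\,t$ is bounded by Lemma \ref{L::dec}.

Given two forward solutions, we compare them by the sliding method, in the spirit of \cite{BN}. The inequality $f_1(\cdot+\tau)\geq f_2$ holds on $I$ for large $\tau$. Let $\tau\geq0$ be the least value for which it holds, and suppose that $\tau>0$. The functions
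\[g=f_1(\cdot+\tau)-f_2\geq0\,,\qquad k=\theta_2-\theta_1(\cdot+\tau)\]
satisfy \eqref{Ec::g}--\eqref{Ec::k}, with the first solution replaced by its translate.

We have $\theta_1'\geq0$, $k(0)=\lambda-\theta_1(\tau)\leq0$ and $k(\infty)=0$. By \eqref{Ec::k} and Lemma \ref{L::max}, $k\leq0$. The right-hand side of \eqref{Ec::g} is therefore nonpositive. Since $g'(0)>0$ and $g'(\infty)=0$, the same lemma gives $g'\geq0$. Hence $g\geq f_1(\tau)-a>0$ on $I$. As $f_1'$ is bounded, $\tau$ can be decreased, contrary to its definition.

So $f_1\geq f_2$ and, by symmetry, $f_1=f_2$. Then $\theta_1=\theta_2$ by \eqref{Ec::f}.

\begin{itemize}\item[Step 3.] Existence for $\kappa=0$.\end{itemize}

Let $\beta,\gamma>0$ and $\lambda>-\beta\gamma^2$. Define $0<\gamma_0\leq\gamma\leq\gamma_1$ by
\[\beta\gamma_0^2=\beta\gamma^2+\min\{\lambda,0\}\,,\qquad\beta\gamma_1^2=\beta\gamma^2+\max\{\lambda,0\}\,,\]
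and take $\phi$ from Theorem \ref{T::FS}. The set $K=\{w\in C(I)\mid\phi'\leq w\leq\gamma_1\}$ is convex and closed under locally uniform convergence.

For $w\in K$, put $f(t)=a+\int_0^tw\geq\phi(t)$ and define $\theta$ by \eqref{Ec::theta}. Then $h=\beta\gamma^2+\theta$ lies between $\beta\gamma_0^2$ and $\beta\gamma_1^2$. By dominated convergence, $\theta$ depends continuously on $w$. By Lemma \ref{L::max}, $|\theta|\leq Ce^{-\mu t}$, with $C$ and a small $\mu>0$ independent of $w$. Consider the problem
\begin{equation}\label{Ec::aux}
u''+f\,u'-\beta\,u^2+h=0\,,\qquad u(0)=0\,,\quad u(\infty)=\gamma\,.
\end{equation}

The functions $\phi'$ and $\gamma_1$ are a lower and an upper solution of this equation. So on $[0,n]$ it has a solution $u_n$ between them, with $u_n(0)=0$ and $u_n(n)=\gamma$. The function $u_n-\gamma$ solves an equation of the form \eqref{Ec::y}, and Lemma \ref{L::max} gives $|u_n-\gamma|\leq C'e^{-\mu t}$ uniformly in $n$ and $w$. The equation also bounds $u_n'$ and $u_n''$ uniformly on compact sets. A subsequence therefore converges to a solution $u\in K$ of \eqref{Ec::aux} which satisfies the same estimates. It is the only solution in $K$, by Lemma \ref{L::max} applied to the difference of two of them.

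These estimates and the uniqueness show that $w\mapsto u$ is a continuous map of $K$ into a compact subset of $K$. By the Schauder--Tychonoff theorem it has a fixed point. This gives a solution of \eqref{Ec::f}--\eqref{Ec::bc} with $f'\geq\phi'>0$ on $(0,\infty)$.

\begin{itemize}\item[Step 4.] The case $\gamma=a=0$, $\kappa\geq-1$.\end{itemize}

For fixed $\lambda>0$, the change of scale \eqref{Ec::scale} gives a bijection between the forward solutions with $f$ bounded and the normalized profiles with $f'(0)=0$. There is such a profile by Lemma \ref{L::shoot}, and only one by Lemma \ref{L::order}. If $\kappa\geq0$, Lemma \ref{L::dec} shows that every forward solution has $f'=O(e^{-\mu t})$, so $f$ is bounded.
\end{proof}

Since Lemma \ref{L::hot} allows different wall temperatures, it also shows that heating increases the skin friction.

\begin{corollary}\label{Cor::1}
Let $\kappa=0$, and fix $a,\beta,\gamma,\sigma$. If $(f_1,\theta_1)$ and $(f_2,\theta_2)$ are forward solutions for $0<\lambda_1<\lambda_2$, then $f_1''(0)<f_2''(0)$.
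\end{corollary}

\begin{remark}
The restriction to forward solutions cannot be removed from (i), since for large $\beta$ the Falkner--Skan problem already has further solutions with reversed flow \cite{HT}. Theorem \ref{T::main} makes no statement about reversed flows, about $\beta<0$, or about the case in which $\gamma>0$ and $\kappa\neq0$.
\end{remark}

\section{Particular cases}

We finish by writing Theorem \ref{T::main} in the usual notation of each problem.

\subsection{Free convection along a vertical plate}

If the excess temperature of the plate is proportional to the $n^{\rm th}$ power of the distance from the leading edge, the similarity equations are \cite{SG2}
\begin{equation}\label{Ec::SG}
\begin{gathered}
\zeta'''+(n+3)\,\zeta\,\zeta''-2\,(n+1)\,\zeta'^2+T=0\,,\\
T''+\sigma\,\big((n+3)\,\zeta\,T'-4\,n\,\zeta'\,T\big)=0\,,
\end{gathered}
\end{equation}
with the boundary conditions of \eqref{Ec::Poh}. The functions $f=(n+3)\,\zeta$ and $\theta=(n+3)\,T$ solve \eqref{Ec::f}--\eqref{Ec::bc} with
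\[\gamma=a=0\,,\qquad\beta=\frac{2\,(n+1)}{n+3}\,,\qquad\kappa=\frac{4\,n}{n+3}\,,\qquad\lambda=n+3\,.\]

So, for every $\sigma>0$ and $n\geq-3/5$, there is exactly one forward solution with $\zeta$ bounded. For $n\geq0$ it is the only forward solution. In particular, \emph{Pohlhausen's problem \eqref{Ec::Poh} has exactly one forward solution at every Prandtl number.} For $n=0$, part (i) of the theorem shows that uniqueness persists under any suction or blowing, that is, for any prescribed value of $\zeta(0)$.

\subsubsection{Prescribed heat flux}

Let $n>-3/5$, and replace $T(0)=1$ by $T'(0)=-1$. By Lemma \ref{L::sign}, a bounded forward solution has $\theta$ of constant sign and
\[-\theta'(0)=H(0)=\sigma\,(1+\kappa)\int_0^\infty u\,\theta\,.\]
So $\theta'(0)<0$ if, and only if, $\theta(0)>0$, and the two problems are equivalent under \eqref{Ec::scale}. The same conclusions therefore hold. For $n=1/5$ this is the uniform heat flux problem of \cite{SG1}.

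\subsubsection{The plane plume}

The plume above a line source of heat is described by \eqref{Ec::SG} with $n=-3/5$, and with $\zeta''(0)=0$ in place of $\zeta'(0)=0$. By Lemmas \ref{L::order} and \ref{L::shoot}, there is exactly one normalized profile with $f''(0)=0$. Hence, for every $\sigma>0$, the plume problem has exactly one solution with $\zeta'>0$ and $\zeta$ bounded. The symmetry condition $T'(0)=0$ holds automatically, because $H\equiv0$ when $\kappa=-1$.

\subsection{The compressible boundary layer}

The problem of \cite{St,CR} is
\begin{gather*}
f'''+f\,f''+\beta\,(1+S-f'^2)=0\,,\qquad S''+\sigma f\,S'=0\,,\\
f(0)=a\,,\quad f'(0)=0\,,\quad S(0)=S_w\,,\quad f'(\infty)=1\,,\quad S(\infty)=0\,,
\end{gather*}
where $1+S$ is the total enthalpy divided by its outer value. Those papers take $\sigma=1$ and $a=0$; other Prandtl numbers correspond to flows in which viscous heating is neglected.

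For $\beta>0$ this is \eqref{Ec::f}--\eqref{Ec::bc} with $\theta=\beta S$, $\gamma=1$, $\kappa=0$ and $\lambda=\beta S_w$. So there is exactly one forward solution for every $\beta>0$, $\sigma>0$, $a\in\R$ and $S_w>-1$, that is, for every positive wall temperature. No monotonicity of $f'$ is assumed, so the heated layers with velocity overshoot computed in \cite{CR} are included. By Corollary \ref{Cor::1}, the skin friction $f''(0)$ is a strictly increasing function of $S_w>0$.

\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991).

\bibitem{Br} B. Brighi, \emph{On a similarity boundary layer equation}, Z. Anal. Anwendungen 21 (2002).

\bibitem{BH} B. Brighi, J.-D. Hoernel, \emph{On a general similarity boundary layer equation}, Acta Math. Univ. Comenianae 77 (2008).

\bibitem{CR} C. B. Cohen, E. Reshotko, \emph{Similar solutions for the compressible laminar boundary layer with heat transfer and pressure gradient}, NACA Technical Note 3325 (1955).

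\bibitem{Cop} W. A. Coppel, \emph{On a differential equation of boundary-layer theory}, Philos. Trans. Roy. Soc. London Ser. A 253 (1960).

\bibitem{Har} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{Has1} S. P. Hastings, \emph{An existence theorem for some problems from boundary layer theory}, Arch. Rational Mech. Anal. 38 (1970).

\bibitem{Has2} S. P. Hastings, \emph{On the uniqueness and asymptotic behavior of a similarity solution for a compressible boundary layer}, Arch. Rational Mech. Anal. 42 (1971), as cited in \cite{XW}.

\bibitem{HT} S. P. Hastings, W. C. Troy, \emph{Oscillating solutions of the Falkner--Skan equation for positive $\beta$}, J. Differential Equations 71 (1988).

\bibitem{HW} D. Ho, H. K. Wilson, \emph{On the existence of a similarity solution for a compressible boundary layer}, Arch. Rational Mech. Anal. 27 (1967).

\bibitem{Ke} A. Kelley, \emph{The stable, center-stable, center, center-unstable, unstable manifolds}, J. Differential Equations 3 (1967).

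\bibitem{MPS} J. Mallet-Paret, H. L. Smith, \emph{The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems}, J. Dynam. Differential Equations 2 (1990).

\bibitem{MS} J. B. McLeod, J. Serrin, \emph{The existence of similar solutions for some laminar boundary layer problems}, Arch. Rational Mech. Anal. 31 (1968).

\bibitem{Os} S. Ostrach, \emph{An analysis of laminar free-convection flow and heat transfer about a flat plate parallel to the direction of the generating body force}, NACA Report 1111 (1953).

\bibitem{PW} M. H. Protter, H. F. Weinberger, \emph{Maximum Principles in Differential Equations}, Prentice-Hall, Englewood Cliffs, 1967.

\bibitem{SB} E. Schmidt, W. Beckmann (with E. Pohlhausen), \emph{Das Temperatur- und Geschwindigkeitsfeld vor einer W\"arme abgebenden senkrechten Platte bei nat\"urlicher Konvektion}, Tech. Mech. Thermodynamik 1 (1930).

\bibitem{Sm} H. L. Smith, \emph{Monotone Dynamical Systems}, American Mathematical Society, Providence, 1995.

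\bibitem{SG1} E. M. Sparrow, J. L. Gregg, \emph{Laminar free convection from a vertical plate with uniform surface heat flux}, Trans. ASME 78 (1956).

\bibitem{SG2} E. M. Sparrow, J. L. Gregg, \emph{Similar solutions for free convection from a nonisothermal vertical plate}, Trans. ASME 80 (1958).

\bibitem{St} K. Stewartson, \emph{Correlated incompressible and compressible boundary layers}, Proc. Roy. Soc. London Ser. A 200 (1949).

\bibitem{Ts} J.-C. Tsai, \emph{Similarity solutions for boundary layer flows with prescribed surface temperature}, Appl. Math. Lett. 21 (2008).

\bibitem{XW} X. Xu, Q. Wang, \emph{Uniqueness of temperature-velocity coupling in compressible boundary layers}, arXiv:2612.19144 (2026).

\end{thebibliography}

\end{document}
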